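\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prp}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newcommand{\LHOM}{\mathrm{LHOM}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Test}{\textsc{Test}}

\title{Space complexity of list $H$-colouring when $H$ is part of the input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egri, Hell, Larose and Rafiey (2014) proved that the list homomorphism problem for a fixed digraph $H$ is in logspace if $H$ admits a Hagemann-Mitschke chain of conservative polymorphisms, and is NL-hard otherwise. The constant in their space bound is exponential in $|V(H)|$. We give one algorithm for all such digraphs, with $H$ part of the input. If $H$ admits a chain of length $k$, it uses space $O(\log^{\lceil k/2\rceil}N)$ on inputs of length $N$, and for fixed $H$ it runs in logspace. We then prove that the exponent $\lceil k/2\rceil$ is optimal for every $k$ if and only if Borodin's simulation of circuit depth by space admits no polynomial improvement. For monotone switching networks we prove a lower bound with the same exponent unconditionally. When $k$ is unbounded, the problem is P-hard.
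\end{abstract}

\section{Introduction}

List homomorphism problems, or conservative constraint satisfaction problems (CSPs), are among the best understood CSPs. An instance of $\LHOM(H)$ is a digraph $G$ with lists $L(x)\subseteq V(H)$, $x\in V(G)$. The question is whether $G$ has an \emph{$L$-homomorphism} to the digraph $H$, that is, a homomorphism sending every vertex into its list. Bulatov \cite{bul} showed that each such problem is in P or NP-complete, and Hell and Rafiey \cite{hr} described the boundary by forbidden structures.

The space complexity was classified by Egri, Hell, Larose and Rafiey \cite{ehlr}. They proved that $H$ admits a Hagemann-Mitschke chain of conservative polymorphisms (an \emph{HM-chain}, Definition~\ref{def-HM}) precisely when it contains no configuration called a circular $N$. In that case $\LHOM(H)$ is in logspace, and otherwise it is NL-hard. Together with Dalmau \cite{dehlr}, they later placed the logspace cases in symmetric Datalog, for all conservative binary structures. Related results were obtained by Kazda \cite{kaz} and by Bodirsky and Moorhead \cite{bm}. For undirected graphs \cite{eklt} and oriented trees \cite{egri}, a chain of length three exists whenever any chain does. General digraphs may need arbitrarily long chains \cite{egri}.

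In all these results the target is fixed, and the algorithms depend on this. The algorithm of \cite{ehlr} composes about $|V(H)|^2$ transducers on each of $|V(H)|$ levels of recursion, which gives a space bound exponential in $|V(H)|$. The \emph{uniform} problem, in which the target is part of the input, has mainly been studied with respect to running time; see \cite{cl,bod}. Here we study its space complexity.

\textbf{Our results:} An input is now a triple $(G,L,H)$ with the lists written out, and $N$ is its length. Let $\LHOM_k$ be the problem restricted to targets that admit an HM-chain of length $k$. For fixed $k$ this restriction can be checked in logspace (Proposition~\ref{recog}).

\begin{tm}\label{main}
There is a deterministic algorithm which, given $(G,L,H)$ such that $H$ admits an HM-chain of length $k$, decides whether $G$ has an $L$-homomorphism to $H$ in space
\[
O\bigl(\Delta^{\lceil k/2\rceil-1}\log N\bigr),\qquad \Delta=\min\{|V(H)|,\,1+\log_2N\}.
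\]
The implied constant is absolute, and the algorithm is given neither $k$ nor the chain. For fixed $k$, the problem $\LHOM_k$ is in $\mathrm{DSPACE}(\log^{\lceil k/2\rceil}N)$ and in $\mathrm{NC}^{\lceil k/2\rceil+1}$. In particular, $\LHOM_2$ is in logspace.
\end{tm}

Fixing $H$ gives back the logspace bound of \cite{ehlr}. One might hope for logspace for all $k$, or at least for an exponent independent of $k$. Our second theorem says what stands in the way. Let $c_k$ be the infimum of all $c\ge1$ such that $\LHOM_k\in\mathrm{DSPACE}(\log^cN)$. Consider the problem of evaluating a given Boolean circuit of fan-in two with $S$ gates, given also a bound $D\le S$ on its depth. Let $\theta$ be the infimum of all $t\ge0$ such that this can be done in space $O(D^t\log^aS)$ for some constant $a$. Borodin's simulation \cite{bor} gives $\theta\le1$, and we know of no improvement. (The square-root space bound of Williams \cite{wil} is in terms of size rather than depth.)

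\begin{tm}\label{lower}\leavevmode
\begin{enumerate}
\item For every $k$ we have $\theta\lceil k/2\rceil\le c_k\le\lceil k/2\rceil$, and $c_k/\lceil k/2\rceil\to\theta$ as $k\to\infty$. Hence $c_k=\lceil k/2\rceil$ for all $k$ if and only if $\theta=1$.
\item Let $k\ge3$ and $\varepsilon>0$. There are instances $(G,L,H)$ of $\LHOM_k$ of arbitrarily large length $N$ with the following property. Every monotone switching network that decides whether deleting a given set of list entries leaves no list homomorphism has size at least $2^{(\log N)^{\lceil k/2\rceil-\varepsilon}}$.
\item With no bound on $k$, the uniform problem for targets without a circular $N$ is P-hard under logspace reductions.
\end{enumerate}
\end{tm}

A \emph{monotone switching network} is an undirected graph with two terminals whose edges are labelled by input bits. It accepts if the edges with label $1$ connect the terminals. The logarithm of its size is a standard measure of monotone space.

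Thus the optimality of the exponent for Turing machines is conditional. An unconditional proof that some $c_k$ exceeds $1$ would separate L from NC, by Theorem~\ref{main}. In the other direction, a bound on $c_k$ independent of $k$ would give $\theta=0$, hence $\mathrm{P}\subseteq\mathrm{DSPACE}(n)$ and $\mathrm{P}\ne\mathrm{PSPACE}$.

\textbf{Our techniques and outline:} Section~\ref{s-pre} sets up the terminology. Section~\ref{s-alg} describes the algorithm, and Section~\ref{s-cor} proves it correct. We take from \cite{ehlr} the pair digraph, and the idea of eliminating a pair in a sink component by a recursive test on one of its two sides. The main new fact is that, after a logspace cleaning step, these sides form a laminar family, much as in Gallai's modular decomposition \cite{gal}. This lets us eliminate all sink components at once, using only recursive calls that halve the instance. Each such phase lowers $k$ by two. The last phase is carried out in logspace by an adaptation of Brent's balancing of expressions \cite{brent}.

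In Section~\ref{s-low} we show that targets with a chain of length $2j-1$ can evaluate circuits of depth $D$ in instances of size $S^{O(D^{1/j})}$. Theorem~\ref{lower} follows from this. Section~\ref{s-add} deals with recognition and lists open problems.

\section{Preliminaries}\label{s-pre}

A \emph{polymorphism} of $H$ is a homomorphism from a power of $H$ to $H$. It is \emph{conservative} if its value is always one of its arguments.

\begin{dfn}[\cite{hm}]\label{def-HM}
An \emph{HM-chain of length $k$} for $H$ is a sequence $f_1,\dots,f_k$ of conservative ternary polymorphisms satisfying
\[
f_1(x,y,y)=x,\qquad f_i(x,x,y)=f_{i+1}(x,y,y)\quad(i<k),\qquad f_k(x,x,y)=y .
\]
\end{dfn}

A chain can always be lengthened by appending the third projection.

A \emph{system} $I$ has a loopless multigraph $\Gamma$, whose vertices and edges are called \emph{variables} and \emph{constraints}. The variables $x$ have pairwise disjoint sets $V_x$ of \emph{values}. Each constraint $e$ with ends $x,y$ carries a bipartite graph between $V_x$ and $V_y$. Its edges are the \emph{$e$-edges}, and $e(a)$ is the set of neighbours of $a$ in it. A \emph{solution} picks a value for every variable so that the values at the ends of each $e$ form an $e$-edge. For a subgraph $F$ of $\Gamma$, let $I[F]$ be the graph formed by the values of the variables of $F$ and the $e$-edges with $e\in F$. A \emph{subsystem} is obtained by deleting variables, constraints and values.

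An input $(G,L,H)$ gives a system in the obvious way. First delete the loopless vertices of $H$ from the lists of the looped vertices of $G$. Then put $V_x=\{x\}\times L(x)$, and take one constraint for every arc of $G$ that is not a loop.

Let $p$ be a walk in $\Gamma$ with constraints $e_1,\dots,e_n$. A \emph{lift} of $p$ is a sequence $a_0,\dots,a_n$ of values of its successive variables with $a_i\in e_i(a_{i-1})$. A lift $a_0,\dots,a_n$ \emph{avoids} a lift $b_0,\dots,b_n$ if $b_i\notin e_i(a_{i-1})$ for all $i$. Two lifts are \emph{separated} if they start at different values and each avoids the other.

A \emph{pair} is an ordered pair of distinct values of one variable. The \emph{pair digraph} $I^+$ has the pairs as vertices. It has an arc $(a,b)\to(c,d)$ with label $e$ whenever $c\in e(a)$ and $d\in e(b)\setminus e(a)$. The arc is \emph{single} if $c\in e(b)$, and \emph{double} otherwise. The reverse of a double arc is a double arc, and separated lifts are the same thing as walks of double arcs. If $(a,b)\to(c,d)$ is an arc, then $(d,c)\to(b,a)$ is an arc of the same kind; this is the \emph{skew property}. The digraph $H^+$ of \cite{ehlr} is defined in the same way on $V(H)$, using either out-neighbourhoods or in-neighbourhoods in place of $e(\cdot)$.

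\begin{dfn}
A system is \emph{$k$-tame} if it satisfies the following conditions.
\begin{itemize}
\item[(T1)] No directed walk in $I^+$ contains $k$ single arcs.
\item[(T2)] Let $X,Y$ be separated lifts of $p$, and let $Z$ be a lift of $p$ from the start of $X$ to the end of $Y$. Then some lift of $p$ from the start of $Y$ to the end of $X$ agrees at each position with one of $X,Y,Z$.
\end{itemize}
\end{dfn}

Both conditions pass to subsystems. The next lemma, a quantitative form of an argument in \cite[Section 5]{ehlr}, is the only place where the algorithm's analysis uses polymorphisms.

\begin{lemma}\label{tame}
If $H$ admits an HM-chain of length $k$, then the system of $(G,L,H)$ is $k$-tame.
\end{lemma}

\begin{proof}
The $f_i$ act on every $V_x$ and preserve the constraints. Let $\lambda(a,b)\in\{1,\dots,k\}$ be the least $i$ with $f_i(a,a,b)=b$. Let $(a,b)$ and $(c,d)$ be pairs. Suppose that $R\subseteq\{a,b\}\times\{c,d\}$ is preserved by the chain, and contains $(a,c)$ and $(b,d)$ but not $(a,d)$. For $i<\lambda(a,b)$ we have $f_i(a,a,b)=a$, which forces $f_i(c,c,d)=c$. So $\lambda(a,b)\le\lambda(c,d)$. If also $(b,c)\in R$, take $i=\lambda(a,b)$. The identities give $f_i(a,b,b)=a$, which again forces $f_i(c,c,d)=c$. So in this case $\lambda(a,b)<\lambda(c,d)$.

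Thus $\lambda$ never decreases along an arc, and it increases along a single arc. This proves (T1). For (T2), let $Y$ go from $a$ to $c$ and $X$ from $b$ to $d$. Let $R$ consist of the pairs (start, end) of the lifts that agree at each position with one of $X,Y,Z$. This relation is preserved by the conservative operations $f_i$. If $(a,d)\notin R$, then $\lambda(a,b)<\lambda(c,d)$. But $\lambda$ is constant along walks of double arcs, a contradiction.
\end{proof}

A pair is \emph{terminal} if no directed walk starting at it contains a single arc. The pairs reachable from a terminal pair form a \emph{terminal component} $K$. Equivalently, $K$ is a connected component of the undirected graph of double arcs, and no pair of $K$ is the tail of a single arc. The \emph{support} $F(K)$ is the connected subgraph of $\Gamma$ formed by the variables of the pairs in $K$ and the labels of the arcs in $K$. The \emph{left side} and the \emph{right side} of $K$ are the sets of first and of second entries of its pairs.

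A pair $(c,d)$ \emph{splits at $e$} if $e(c)$ and $e(d)$ are nonempty and disjoint. Since all arcs leaving a terminal pair are double, we have:
\begin{itemize}
\item[$(*)$] If $(c,d)\in K$ and $e(c)\neq\emptyset$, then either $e(d)\subseteq e(c)$ or $(c,d)$ splits at $e$. In the second case $e\in F(K)$ and $e(c)\times e(d)\subseteq K$.
\end{itemize}

\section{The Algorithm}\label{s-alg}

Throughout Sections~\ref{s-alg} and \ref{s-cor}, $I$ is a $k$-tame system. We use without further comment that undirected connectivity can be decided, and connecting walks can be found, in logspace \cite{rei}.

\subsection{Blocks}

We begin with some necessary conditions for a value to occur in a solution.

Let $K$ be a terminal component, and let $a$ be a value of a variable $y$ of $F(K)$. Call $a$ \emph{left-central} for $K$ if the following holds for every pair $(c,d)\in K$ at $y$. First, $(a,d)\in K$. Second, for every constraint $e$ at $y$ with $e(c)$ and $e(d)$ nonempty, $(a,d)$ splits at $e$ if and only if $(c,d)$ does. \emph{Right-central} values are defined symmetrically.

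The \emph{unfolding} of a walk $p$ with variables $x_0,\dots,x_n$ and constraints $e_1,\dots,e_n$ is an undirected graph. Its level $i$ is a fresh copy of $V_{x_i}$, and levels $i-1$ and $i$ are joined by the $e_i$-edges. A value of $x_0$ \emph{passes} $p$ if its copy in level $0$ is connected to level $n$.

Let $F,F'$ be supports of terminal components that share a variable $x$, with neither contained in the other. Since $F$ is connected, there is a walk from $x$ whose last constraint lies in $F$ but not in $F'$, and whose other constraints lie in both. Fix one such walk $p(F,F',x)$, computed in logspace.

A value $a$ of a variable $x$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $e(a)\ne\emptyset$ for every constraint $e$ at $x$;
\item[(A2)] $a$ is left-central for each terminal component whose left side contains it, and right-central for each one whose right side contains it; and
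\item[(A3)] $a$ passes all the walks $p(F,F',x)$.
\end{itemize}
A side of a terminal component is \emph{deficient} if it has no admissible value at some variable of the support. A value is \emph{live} if it is admissible and lies in no deficient side. All these notions refer to the original system $I$; the tests are not iterated.

A terminal component is \emph{proper} if neither side is deficient. In particular, a terminal pair of live values lies in a proper component. A \emph{block} is a side $P$ of a proper component, together with the support of that component, which we denote by $F(P)$. The two sides of a proper component are \emph{rivals}.

\begin{prp}\label{struct}\leavevmode
\begin{enumerate}
\item Every solution of $I$ uses only live values.
\item The sides of a proper component $K$ are two distinct connected components of $I[F(K)]$. Let $c,d$ be admissible values of one variable $y$, in the left and the right side respectively. Then $(c,d)\in K$, and $e(d)\subseteq e(c)$ for every constraint $e\notin F(K)$ at $y$.
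\item If distinct blocks $P,Q$ share an admissible value, then one of their supports is properly contained in the other. If $F(P)\subsetneq F(Q)$, then $Q$ contains $P$ and every rival of $P$.
\end{enumerate}
\end{prp}

The proof is in Section~\ref{s-aux}. In the situation of the last sentence we write $P<Q$. We add one formal block, the \emph{root}, which has support $\Gamma$, contains all values, and lies above every other block. By the proposition, the blocks form a rooted tree. Two blocks that share an admissible value are comparable, and rivals have the same parent.

Let $A,B$ be blocks with the same parent and the same support $F$. Say that $A$ \emph{dominates} $B$ if $e(d)\subseteq e(c)$ whenever $c\in A$ and $d\in B$ are admissible values of one variable and $e\notin F$ is a constraint at that variable. This relation is transitive, because blocks are not deficient. Fix an ordering of the blocks. Say that $A$ \emph{beats} $B$ if $A\neq B$, $A$ dominates $B$, and either $B$ does not dominate $A$ or $A$ comes first. Beating is a strict partial order. By Proposition~\ref{struct}(2), of two rivals one beats the other.

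Every notion in this subsection is obtained from connectivity tests by a bounded number of quantifiers over sets of polynomial size. So all of them can be computed in logspace.

\subsection{The Procedures $\Solve$ and $\Test$}

For a block $P$, let $I(P)$ be the subsystem with multigraph $F(P)$ whose values are the live values in $P$. Call $P$ \emph{solvable} if $I(P)$ has a solution. The root is solvable if and only if $I$ has a solution.

Let $w(P)$ be the number of admissible values in $P$. A block $Q<P$ is \emph{heavy} (for $P$) if $w(Q)>w(P)/2$, and \emph{light} otherwise. Any two heavy blocks share an admissible value, so they form a chain $P>P_1>\dots>P_r$, where possibly $r=0$. For $0\le i\le r$, let $J_i$ be obtained from $I(P)$ by deleting the values of
\begin{itemize}
\item[(a)] the block $P_{i+1}$, if $i<r$;
\item[(b)] every light block that is not solvable;
\item[(c)] every block beaten by a solvable light block or by one of $P_1,\dots,P_i$.
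\end{itemize}

\begin{lemma}\label{phase}
If $k\ge3$, then each $J_i$ is $(k-2)$-tame, and $P$ is solvable if and only if some $J_i$ has a solution.
\end{lemma}

Call a system \emph{flat} if for every pair $(a,b)$, at least one of $(a,b)$ and $(b,a)$ is terminal. If neither is, then the skew property gives a directed walk through $(a,b)$ with two single arcs. So every $2$-tame system is flat.

\begin{lemma}\label{base}
For flat systems satisfying (T2), the existence of a solution can be decided in logspace.
\end{lemma}

These lemmas are proved in Sections~\ref{s-phase} and \ref{s-base}. The algorithm consists of two mutually recursive procedures.

\begin{itemize}
\item $\Solve(I)$: If $I$ is flat, apply Lemma~\ref{base}. Otherwise return $\Test(I,\text{root})$.
\item $\Test(I,P)$: Run $\Solve(J_i)$ for $i=0,\dots,r$, and accept if one of these runs accepts. The system $J_i$ is never written down. When $\Solve(J_i)$ asks whether a value is present, suspend it and compute the answer, calling $\Test(I,Q)$ on the light blocks $Q$ one at a time.
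\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Correctness follows from Lemmas~\ref{tame}, \ref{phase} and \ref{base}. Every system that occurs is a subsystem of the original one, so all indices have $O(\log N)$ bits. If $|V(H)|=1$, the system is flat. So assume $\Delta\ge2$.

Let $m(P)$ be the largest number of admissible values that $P$ has at one variable. For $w(P)\geq 1$ put
\[
\delta(P)=\min\{m(P),\,1+\lfloor\log_2w(P)\rfloor\},
\]
so that $1\le\delta(P)\le\Delta$. (If the root has no admissible value, we reject at once.) Let $Q<P$ be light. A rival of $Q$ lies in $P$, is disjoint from $Q$, and has an admissible value at every variable of $F(Q)$. Hence $m(Q)<m(P)$. As $w(Q)\le w(P)/2$, we get $\delta(Q)<\delta(P)$. Therefore at most $\Delta$ calls of $\Test$ on the same system $I$ are active at any time.

Let $s_j$ be the largest workspace of $\Solve$ on a $2j$-tame subsystem, not counting the space used to answer its questions about its input. Each active call of $\Test$ holds $O(\log N)$ bits and one run of $\Solve(J_i)$. So for an absolute constant $c$,
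\[
s_1\le c\log N,\qquad s_j\le\Delta\,(s_{j-1}+c\log N).
\]
As $\Delta\ge2$, this gives $s_j+2c\log N\le\Delta\,(s_{j-1}+2c\log N)$. Hence $s_j\le3c\,\Delta^{j-1}\log N$. Take $j=\lceil k/2\rceil$.

For the parallel bound, fix $j$ and decide the solvability of all blocks in at most $\Delta$ rounds, in order of increasing $\delta$. A round consists of a logspace computation, followed by solving polynomially many $(2j-2)$-tame systems in parallel. Logspace is contained in $\mathrm{NC}^2$, which also covers the case $j=1$. Induction on $j$ gives logspace-uniform circuits of polynomial size and depth $O(\log^{j+1}N)$.
\end{proof}

\section{Correctness of the Algorithm}\label{s-cor}

\subsection{Auxiliary Lemmas}\label{s-aux}

The first lemma plays the role of Lemmas 4.1 and 4.2 of \cite{ehlr}.

\begin{lemma}\label{allor}
Let $(a,b)$ lie in a terminal component $K$. Let $p$ be the walk in $\Gamma$ underlying some directed walk in $K$ that starts at $(a,b)$. Let $A_p$ and $B_p$ be the sets of ends of the lifts of $p$ that start at $a$ and at $b$, respectively.
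\begin{enumerate}
\item Every lift of $p$ from $a$ is separated from every lift of $p$ from $b$. In particular, $A_p\times B_p\subseteq K$.
\item If one pair in $A_p\times B_p$ splits at $e$, then so does every $(c,d)\in A_p\times B_p$ with $e(c)$ and $e(d)$ nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is trivial for length zero, and (1) and (2) for $p$ give (1) for a walk one step longer. So it suffices to deduce (2) from (1).

Let $(c,d)\in A_p\times B_p$ split at $e$, and suppose that some $c'\in A_p$ has a common $e$-neighbour $v$ with $d$. Pick $u\in e(c)$. Choose lifts of $p$ from $a$ to $c$, from $b$ to $d$, and from $a$ to $c'$. Extend them by $u$, $v$, $v$ respectively, to obtain $X,Y,Z$. Then $X,Y$ are separated, and $Z$ goes from the start of $X$ to the end of $Y$. By (T2), some lift from $b$ to $u$ stays within $X,Y,Z$. By (1), it must follow $Y$ as far as $d$. But $u\notin e(d)$, a contradiction.

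Hence $(c',d)$ splits at $e$ whenever $e(c')\ne\emptyset$. The same argument applies to the second entry. Changing one entry at a time proves (2).
\end{proof}

\begin{cor}\label{central}
If a solution $\varphi$ of $I$ takes a value in the left side of $K$, then $\varphi(y)$ is left-central for $K$ for every variable $y$ of $F(K)$. The corresponding statement holds for the right side.
\end{cor}

\begin{proof}
Let $(\varphi(x),b)\in K$, and let $(c,d)\in K$ be a pair at $y$. Join these pairs by a directed walk, with underlying walk $p$. The solution $\varphi$ lifts $p$, so $\varphi(y),c\in A_p$ and $d\in B_p$. Apply Lemma~\ref{allor}. The right side is treated in the same way.
\end{proof}

The next lemma is a form of the well-known mountain climbing argument; see \cite{gpy}.

\begin{lemma}\label{climb}
Let $p$ consist of a walk $p_0$ followed by a constraint $e$, and let $a,b,c$ pass $p$. Then there is a walk $q$, with the same start as $p$ and using only constraints of $p_0$, such that $q$ followed by $e$ has lifts starting at each of $a,b,c$.
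\end{lemma}

\begin{proof}
Let $p$ have length $n$. For each of the three values, take a walk in the unfolding from its copy in level $0$ to level $n$, stopped at its first visit to level $n$. Let $\alpha(0),\dots,\alpha(r)$ and $\beta(0),\dots,\beta(r')$ be the level sequences of two of these walks, and put $\alpha(-1)=\beta(-1)=-1$.

Form a graph on the pairs $(i,i')$ with $\alpha(i)=\beta(i')$, joining two pairs if both coordinates differ by one. The pairs $(-1,-1)$ and $(r,r')$ have degree one. Every other pair has degree $uu'+(2-u)(2-u')$, where $u$ and $u'$ count the neighbouring indices at the next higher level. This number is even. So a path joins $(-1,-1)$ to $(r,r')$.

After its first step, this path traverses both walks with one common level sequence, which starts at $0$ and reaches $n$ only at its end. Repeat the argument with this sequence and the third walk. The final level sequence describes the required walk in $\Gamma$.
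\end{proof}

\begin{proof}[Proof of Proposition~\ref{struct}]
(1) The values of a solution clearly satisfy (A1) and (A3), and they satisfy (A2) by Corollary~\ref{central}. By the same corollary, a side met by a solution is not deficient.

(2) Since $c$ is left-central and $d$ lies in the right side, $(c,d)\in K$. The inclusion now follows from $(*)$ and (A1).

Next let $e\in F(K)$ be a constraint at $y$. Some pair $(c_0,d_0)\in K$ at $y$ splits at $e$. By centrality, $(c,d_0)$ splits at $e$, and then so does $(c,d)$. Let $c'$ be any value of $y$ in the left side with $e(c')\neq\emptyset$. Right-centrality of $d$ gives $(c',d)\in K$. Left-centrality of $c$ then shows that $(c',d)$ splits at $e$. By $(*)$, the set $e(c')$ lies in the left side.

Thus the left side is closed under adjacency in $I[F(K)]$, and it is connected because $K$ is. The same holds for the right side. If the two sides were equal, we could take $d=c$ and obtain $(c,c)\in K$, which is impossible.

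(3) Let $b$ be a common admissible value of $P$ and $Q$, at the variable $x$. Put $F=F(P)$ and $F'=F(Q)$, and let $\bar P,\bar Q$ be rivals of $P,Q$. If $F=F'$, then $P=Q$ by (2).

If $F\subsetneq F'$, then $P\subseteq Q$ by (2). Moreover, some constraint $e\in F'\setminus F$ is incident with a variable $y$ of $F$. Admissible values of $P$ and $\bar P$ at $y$ have a common $e$-neighbour, by (2) and (A1). So $\bar P$ meets $Q$, and hence $\bar P\subseteq Q$.

It remains to exclude that neither support contains the other. Choose admissible values $a\in\bar P$ and $c\in\bar Q$ at $x$. Apply Lemma~\ref{climb} to $p(F,F',x)$ and to $p(F',F,x)$. We obtain walks $q_1,q_2$ from $x$ in $F\cap F'$, followed by constraints $e_1\in F\setminus F'$ and $e_2\in F'\setminus F$ respectively. We also obtain lifts of $q_i$ from $a,b,c$ to values $a_i,b_i,c_i$, each of which has an $e_i$-neighbour. The lifts from $a$ lie in $\bar P$, those from $b$ lie in $P\cap Q$, and those from $c$ lie in $\bar Q$.

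Since $Q$ and $\bar Q$ are distinct components of $I[F']$, the lifts from $b$ and $c$ are separated. So $b_1,c_1$, in the appropriate order, form a pair of the terminal component with sides $Q,\bar Q$. As $e_1\notin F'$, statement $(*)$ gives them a common $e_1$-neighbour $v$. Since $e_1\in F$, it follows that $v$ and both lifts from $c$ lie in $P$. Symmetrically, $a_2$ and $b_2$ have a common $e_2$-neighbour $u$, and $u,a_2\in Q$.

Pick $v'\in e_1(a_1)$ and $u'\in e_2(c_2)$. The walk $e_2\,q_2^{-1}q_1e_1$ has the lifts
\begin{align*}
X&=u,\,a_2,\dots,a,\dots,a_1,\,v',\\
Y&=u',\,c_2,\dots,c,\dots,c_1,\,v,\\
Z&=u,\,b_2,\dots,b,\dots,b_1,\,v.
\end{align*}
The first step is over a constraint of $F'$; there $X,Z$ lie in $Q$ and $Y$ lies in $\bar Q$. All other steps are over constraints of $F$; there $Y,Z$ lie in $P$ and $X$ lies in $\bar P$. Hence $X$ and $Y$ are separated. A lift from $u'$ within $X,Y,Z$ must first move to $c_2$ and must then stay in $P$. So it cannot end at $v'$, contradicting (T2).
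\end{proof}

\subsection{Analysis of $\Test$}\label{s-phase}

Suppose a solution of $I(P)$ meets a block $B<P$. By Proposition~\ref{struct}(2), it takes values in $B$ on all of $F(B)$. In particular, $B$ is solvable.

\begin{lemma}\label{optimal}
If $P$ is solvable, then $I(P)$ has a solution that meets no block $B<P$ beaten by a solvable block.
\end{lemma}

\begin{proof}
Define the \emph{score} of a block as the number of blocks it beats. To a solution associate the vector whose $t$-th entry is the total score of the blocks that it meets at depth $t$ below $P$. Choose $\varphi$ with lexicographically largest vector. Suppose that $\varphi$ meets a block $B$ of depth $t\ge1$ that is beaten by a solvable block $A$.

Replace $\varphi$ on the variables of $F(B)$ by a solution of $I(A)$, and call the result $\psi$. It satisfies the constraints of $F(B)$. For any other constraint $e$ of $F(P)$, replace the values at its ends one at a time. By domination, each new value has all the $e$-neighbours of the old one. So $\psi$ is a solution of $I(P)$.

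Consider a block $C<P$ of depth at most $t$. If $F(C)$ and $F(B)$ share no variable, then $\varphi$ meets $C$ if and only if $\psi$ does. Otherwise, $\varphi$ meets $C$ if and only if $C\ge B$, and $\psi$ meets $C$ if and only if $C\ge A$. Now $A$ and $B$ have the same parent, and $A$ has the larger score. So $\psi$ has a larger vector than $\varphi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{phase}]
A solution of $J_i$ is a solution of $I(P)$. Conversely, take $\varphi$ as in Lemma~\ref{optimal}, and let $P_1,\dots,P_i$ be the heavy blocks that it meets. These blocks are solvable, and so are the light blocks that $\varphi$ meets. Hence $\varphi$ avoids everything deleted in (a), (b) and (c), and is a solution of $J_i$.

We claim that, for any $i$, no terminal pair $(a,b)$ of $I$ has both entries in $J_i$. Otherwise $a$ and $b$ are live, and so they lie in rival blocks. Each of these blocks is comparable with $P$ and misses one of $a,b\in P$, so both lie below $P$. Name them $A$ and $B$ so that $A$ beats $B$. If $A$ is light, then $A$ is deleted in (b) or $B$ is deleted in (c). If $A=P_l$, then $B$ is deleted when $l\le i$, and $A$ is deleted when $l>i$. This proves the claim.

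Now take any directed walk in $J_i^+$, and regard it as a walk in $I^+$. Its last pair is not terminal in $I$, so it can be extended forwards to include another single arc. The reverse of its first pair is not terminal either, so by the skew property it can also be extended backwards to include another single arc. By (T1) for $I$, the original walk has fewer than $k-2$ single arcs.
\end{proof}

\subsection{Flat Systems}\label{s-base}

This subsection proves Lemma~\ref{base}. Let $I$ be flat. Two values \emph{conflict} if they belong to the two ends of some constraint $e$ and do not form an $e$-edge. We use two associative operations on sets of values and an extra symbol $\bot$:
\begin{itemize}
\item $X\vee Y$ is $X$ if $X\ne\bot$, and is $Y$ otherwise;
\item $X\wedge Y$ is $X\cup Y$ if neither argument is $\bot$ and no value of $X$ conflicts with a value of $Y$, and is $\bot$ otherwise.
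\end{itemize}
We express solvability by these operations, balance the resulting expression, and evaluate it.

\medskip\noindent\textbf{The expression.}
For each live value $a$, add a \emph{trivial block} $\{a\}$ as a child of the lowest block containing $a$. Its support is the variable of $a$. Call a block \emph{full} if it has a live value at every variable of its support.

Suppose that live values $a,b$ of one variable lie in distinct children $C,C'$ of a block $P$. By flatness they lie in rival blocks $A,B<P$. If $A<C$, then $B\subseteq C$, which is impossible. So $A=C$, and likewise $B=C'$. Consequently, two full children of $P$ whose supports share a variable are rivals.

Group the full children of $P$ by their supports. Different groups then have disjoint sets of variables, and each group is linearly ordered by beating. Define an expression $E(P)$ as follows.
\begin{itemize}
\item For a trivial block, $E(\{a\})=\{a\}$.
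\item If the groups do not cover all variables of $F(P)$, then $E(P)=\bot$.
\item Otherwise $E(P)$ is the $\wedge$, over all groups, of $E(C_1)\vee\dots\vee E(C_m)$. Here $C_1,\dots,C_m$ are the members of the group, each beating the later ones.
\end{itemize}
Write $E(\text{root})$ as a binary tree. It has polynomial size and is computable in logspace.

Each node $u$ of this tree has a set $U(u)$ of variables. The children of a $\wedge$-node partition it, and the children of a $\vee$-node inherit it. The result $\val(u)$ of evaluating $u$ is either $\bot$ or a conflict-free assignment to $U(u)$.

For assignments $X,Y$ to the same set $U$, write $X\succeq Y$ if every value of a variable outside $U$ that conflicts with a value of $X$ also conflicts with a value of $Y$. Domination gives the following.
\begin{itemize}
\item[(D)] Let $u$ be a $\vee$-node. Let $X$ and $Y$ be assignments to $U(u)$ made of values that occur below its left and its right child, respectively. Then $X\succeq Y$.
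\end{itemize}

We claim that $I$ has a solution if and only if the expression does not evaluate to $\bot$. One direction is clear. For the other, let $\varphi$ be a solution. Every block met by $\varphi$ is full. If such a block is not trivial, then its groups cover its variables, and $\varphi$ meets one member of each group. So $\varphi$ selects a subtree that contains the top node, both children of each selected $\wedge$-node, one child of each selected $\vee$-node, and no leaf $\bot$.

We show from the leaves up that each selected node $u$ satisfies $\val(u)\ne\bot$ and $\val(u)\succeq\varphi|_{U(u)}$. At a $\vee$-node this follows from (D). At a $\wedge$-node, the restrictions of $\varphi$ to the two children do not conflict. Replacing them one at a time by the results of the children creates no conflict. The claim follows.

\medskip\noindent\textbf{Balancing.}
Let $v$ be a proper descendant of $u$. An \emph{exit} of the path from $u$ to $v$ is a child, off the path, of a $\vee$-node on the path other than $v$. Let $z$ be an exit or $v$ itself. Let $W(z)$ be the $\wedge$ of the results of the off-path children of the $\wedge$-nodes on the path above $z$, with $W(z)=\emptyset$ if there are none. The \emph{term} of $z$ is $W(z)\wedge\val(z)$. Order the terms from left to right, as their nodes lie in the tree.

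Two terms other than $\bot$ are assignments to $U(u)$. They agree outside $U(o)$, where $o$ is the $\vee$-node at which their paths part. By (D), the left one is $\succeq$ the right one. So if $\tau_1,\dots,\tau_m$ are terms in left-to-right order, and $W$ is $\bot$ or a set of values of variables outside $U(u)$, then
\begin{equation}\label{dist}
W\wedge(\tau_1\vee\dots\vee\tau_m)=(W\wedge\tau_1)\vee\dots\vee(W\wedge\tau_m).
\end{equation}
Indeed, if $W$ conflicts with the first term other than $\bot$, then it conflicts with all later ones.

Let $\alpha(u,v)$ and $\gamma(u,v)$ be the $\vee$ of the terms to the left and to the right of the term of $v$, respectively (an empty $\vee$ is $\bot$). Let $\beta(u,v)=W(v)$. Induction on the length of the path, using \eqref{dist}, gives
\begin{equation}\label{cut}
\val(u)=\alpha(u,v)\vee\bigl(\beta(u,v)\wedge\val(v)\bigr)\vee\gamma(u,v).
\end{equation}
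For $t$ strictly between $u$ and $v$, equation \eqref{dist} also gives
\begin{equation}\label{compose}
\begin{aligned}
\alpha(u,v)&=\alpha(u,t)\vee\bigl(\beta(u,t)\wedge\alpha(t,v)\bigr),\\
\beta(u,v)&=\beta(u,t)\wedge\beta(t,v),\\
\gamma(u,v)&=\bigl(\beta(u,t)\wedge\gamma(t,v)\bigr)\vee\gamma(u,t).
\end{aligned}
\end{equation}
If $v$ is a child of $u$, then each of $\alpha,\beta,\gamma$ is $\bot$, $\emptyset$, or the result of the other child.

We now proceed as in \cite{brent}. Let $|u|$ be the number of leaves below $u$. Give $\val(u)$ the size $|u|$, and give $\alpha(u,v)$, $\beta(u,v)$, $\gamma(u,v)$ the size $|u|-|v|$.
\begin{itemize}
\item To expand $\val(u)$ for an inner node $u$, let $v$ be the lowest node below or equal to $u$ with $|v|>|u|/2$. Apply \eqref{cut} if $v\ne u$, and write $\val(v)$ in terms of its children. All resulting quantities have size at most $|u|/2$.
\item To expand a quantity of $(u,v)$ of size $n$, let $t\ne v$ be the lowest node on the path with $|u|-|t|\le n/2$, and let $t'$ be the next node on the path. Use \eqref{compose} to cut the path at $t$ and $t'$, omitting empty pieces. The two outer pieces have size at most $n/2$. The middle piece is expressed by one quantity $\val(z)$ of size at most $n$.
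\end{itemize}
Sizes halve in every two rounds. So we obtain an expression of depth $O(\log N)$ with the same result. The label of any of its nodes can be computed in logspace, by replaying the expansions along the path to that node.

\medskip\noindent\textbf{Evaluation.}
For nodes $g,g'$ of the balanced expression, let $\mathrm{ok}(g)$ say that $\val(g)\ne\bot$. For two such nodes, let $\mathrm{conf}(g,g')$ say that their results conflict. Both predicates are immediate at leaves. Otherwise let $g$ have children $g_1,g_2$; in the case of $\mathrm{conf}$, let $g$ be an argument of greatest height.
\begin{itemize}
\item If $g$ is a $\vee$-node, then $\mathrm{ok}(g)$ means $\mathrm{ok}(g_1)$ or $\mathrm{ok}(g_2)$. Further, $\mathrm{conf}(g,g')$ equals $\mathrm{conf}(g_1,g')$ if $\mathrm{ok}(g_1)$, and equals $\mathrm{conf}(g_2,g')$ otherwise.
\item If $g$ is a $\wedge$-node, then $\mathrm{ok}(g)$ means $\mathrm{ok}(g_1)$, $\mathrm{ok}(g_2)$ and not $\mathrm{conf}(g_1,g_2)$. Further, $\mathrm{conf}(g,g')$ means $\mathrm{conf}(g_1,g')$ or $\mathrm{conf}(g_2,g')$.
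\end{itemize}
The greatest height of an argument drops at least in every second nested call, so the recursion has depth $O(\log N)$. For each active call we store only $O(1)$ bits, recording which subcall is running and the answers so far. The current arguments are recovered in logspace by replaying these bits from the top. This proves Lemma~\ref{base}.\qed

\section{Lower Bounds}\label{s-low}

Theorem~\ref{lower} will follow from one construction.

\begin{tm}\label{reduction}
Fix $j\ge2$. Given a monotone circuit with $S\ge2$ gates and depth at most $D\geq 1$, and values for its inputs, one can construct in space $O(D^{1/j}\log S)$ an instance $(G,L,H)$ of $\LHOM_{2j-1}$ with $\log N=O(D^{1/j}\log S)$. The instance has an $L$-homomorphism if and only if the circuit outputs true. Moreover, $G$ and $H$ do not depend on the input values, and each possible list entry is either always present or present exactly when one particular input is true.
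\end{tm}

We cut the circuit into $T$ stages of depth $h$, where $hT\ge D$. For a gate $i$ and bits $u,v$, a \emph{step} from $i$ leads to its $u$-th input if $i$ is an AND gate, to its $v$-th input if $i$ is an OR gate, and to $i$ itself if $i$ is an input gate. For $u,v\in\{0,1\}^h$, let $\pi(i,u,v)$ be the gate reached by the $h$ corresponding steps. Let $g_T(i)$ say that $i$ is a true input gate. For $t<T$ put
\[
g_t(i)\iff\forall u_1\exists v_1\cdots\forall u_h\exists v_h\;\;g_{t+1}(\pi(i,u,v)).
\]
Then $g_0(i_0)$ is the value of the output gate $i_0$.

Assign \emph{ranks} $r(1),\dots,r(T-1)\in\{1,\dots,R\}$, to be specified later. Put $\Sigma_0=\emptyset$ and
\[
\Sigma_t=\{s\in\Sigma_{t-1}:r(s)\ge r(t)\}\cup\{t\}\qquad(0<t<T).
\]
The ranks are nonincreasing along $\Sigma_t$. Hence $\Sigma_{t-1}\cap\Sigma_t$ is an initial segment of $\Sigma_{t-1}$.

\medskip\noindent\textbf{The target.}
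The digraph $H$ has disjoint \emph{levels} $(t,l)$, for $0\le t<T$ and $0\le l\le h+1$, ordered lexicographically. Level $(t,l)$ consists of the binary strings of length $l$ and a \emph{star} $*_s$ for each $s\in\Sigma_t$. We write $\epsilon$ for the empty string. Every arc goes from a level to the next one.
\begin{itemize}
\item Within a stage, each string has arcs to its two one-bit extensions, and $*_s$ has an arc to $*_s$.
\item From level $(t-1,h+1)$ to level $(t,0)$, the star $*_s$ has an arc to $*_s$ if $s\in\Sigma_{t-1}\cap\Sigma_t$. Every other vertex has an arc to $\epsilon$, and also an arc to $*_t$ unless it is a string ending in $1$.
\end{itemize}

\medskip\noindent\textbf{The digraph $G$.}
For each $t<T$ and each map $\sigma$ from $\Sigma_t$ to the gates, $G$ has a \emph{gadget} $(t,\sigma)$. Its gate is $i=\sigma(t)$, or $i=i_0$ if $t=0$. The gadget is the following tree.
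\begin{itemize}
\item For each binary string $u$ with $|u|\le h$ there is a vertex $x_u$, whose list is the whole level $(t,|u|)$. If $|u|<h$, it has arcs to $x_{u0}$ and $x_{u1}$.
\item For $u,v\in\{0,1\}^h$ there is a vertex $y_{u,v}$ with an arc from $x_u$. Its list consists of the following vertices of level $(t,h+1)$: all stars, the string $v1$, and the strings $v'0$ with $v'\ne v$.
\end{itemize}
If $t<T-1$, add an arc from $y_{u,v}$ to the vertex $x_\epsilon$ of the gadget $(t+1,\sigma')$. Here $\sigma'(t+1)=\pi(i,u,v)$, and $\sigma'$ agrees with $\sigma$ on the rest of $\Sigma_{t+1}$. If $t=T-1$, delete $v1$ from the list of $y_{u,v}$ unless $\pi(i,u,v)$ is a true input gate.

\begin{lemma}\label{sim}
$G$ has an $L$-homomorphism to $H$ if and only if the circuit outputs true.
\end{lemma}

\begin{proof}
Take an $L$-homomorphism. We show by downward induction on $t$ that if the vertex $x_\epsilon$ of a gadget $(t,\sigma)$ with gate $i$ is mapped to $\epsilon$, then $g_t(i)$ holds. The images of the $x_u$ are then strings, and they describe a strategy for choosing $v_l$ from $u_1,\dots,u_l$. If $|u|=h$ and $x_u$ is mapped to $v$, then $y_{u,v}$ is mapped to $v1$. For $t<T-1$ this forces the next vertex $x_\epsilon$ to be mapped to $\epsilon$. So $g_{t+1}(\pi(i,u,v))$ holds, by induction if $t<T-1$ and by the choice of lists if $t=T-1$. This proves $g_t(i)$. In stage $0$ the list of $x_\epsilon$ is $\{\epsilon\}$, so $g_0(i_0)$ holds.

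Conversely, assume $g_0(i_0)$. In a gadget $(t,\sigma)$, call $s\in\Sigma_t$ \emph{false} if $g_s(\sigma(s))$ fails. If there is a false index, map the whole gadget to the stars $*_s$ for the least false index $s$. Otherwise $g_t(i)$ holds, and we map the $x_u$ according to a winning strategy. If $x_u$ is mapped to $v'$, map $y_{u,v}$ to $v1$ when $v'=v$, and to $v'0$ otherwise. This respects the lists and the arcs inside the gadgets.

Consider an arc from $y_{u,v}$ in $(t,\sigma)$ to $(t+1,\sigma')$. If $\Sigma_t\cap\Sigma_{t+1}$ contains a false index, then both gadgets have the same least false index, and the arc is preserved. If not, the head is mapped to $\epsilon$ or to $*_{t+1}$, and the tail is mapped to a string or to a star $*_s$ with $s\notin\Sigma_{t+1}$. The arc can fail only if the tail is mapped to $v1$. But then $g_{t+1}(\sigma'(t+1))$ holds, so the head is mapped to $\epsilon$.
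\end{proof}

The operations in the next proof are a simpler variant of those in \cite[Section 5]{ehlr}. Walks in $H$ are \emph{congruent} if they have the same sequence of forward and backward steps. Congruent walks are \emph{separated} if they form a walk of double arcs in $H^+$.

\begin{lemma}\label{chain}
$H$ admits an HM-chain of length $2R+1$.
\end{lemma}

\begin{proof}
For distinct vertices $a,b$, put $\ell(a,b)=0$ if they lie in different levels or are both strings. Otherwise let $s$ be the least index of a star among them. Put $\ell(a,b)=r(s)$ if $b=*_s$, and $\ell(a,b)=-r(s)$ if $a=*_s$.

\emph{Claim 1: $\ell$ is constant along double arcs of $H^+$ and increases along single arcs.}

For pairs in different levels, all arcs are double and $\ell=0$. Otherwise an arc of $H^+$ comes from two disjoint arcs $aa'$ and $bb'$ of $H$ between the same two levels. Within a stage, each vertex has one in-neighbour. So the arc of $H^+$ is double, and $\ell$ is unchanged. The same holds between stages $t-1$ and $t$ if one of the two arcs joins two stars $*_s$ with $s\in\Sigma_{t-1}\cap\Sigma_t$, because these indices precede all others.

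In the remaining case we may assume $a'=\epsilon$ and $b'=*_t$. Then $ba'$ is an arc of $H$. So the only possible arcs of $H^+$ are the single arcs $(a,b)\to(\epsilon,*_t)$ and $(*_t,\epsilon)\to(b,a)$. Any star among $a,b$ has rank less than $r(t)$. Thus $|\ell(a,b)|<r(t)=\ell(\epsilon,*_t)$, and $\ell$ increases along both arcs.

\emph{Claim 2: if $X,Y$ are separated, then no congruent walk goes from the start of one to the end of the other.}

If $X$ and $Y$ start in different levels, this follows by counting forward and backward steps. Suppose they start at strings of one level that first differ in position $l$. By the proof of Claim~1, they stay within one stage, at strings of length at least $l$. On these levels a walk cannot change its first $l$ bits. Finally, suppose that the starting pair lies in one level and has least star $*_s$. Then one walk stays on the stars $*_s$, and the other never visits them. Over the steps taken, the stars $*_s$ are adjacent only to each other. This proves Claim~2.

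Call a triple $(a,b,c)$ \emph{linked} if there are congruent walks $X,Z,Y$ from $a,b,c$ respectively, such that $X,Y$ are separated and $X,Z$ end at the same vertex. For $a\ne c$, the triple $(a,a,c)$ is linked by walks of length zero, while $(a,c,c)$ is not linked by Claim~2. For $-R\le i\le R$, put $f_i(a,b,a)=a$, and for $a\ne c$ put
\[
f_i(a,b,c)=\begin{cases}
c&\text{if $\ell(a,c)<i$, or if $\ell(a,c)=i$ and $(a,b,c)$ is linked,}\\
a&\text{otherwise.}
\end{cases}
\]
Then $f_i(a,a,c)=a$ exactly when $\ell(a,c)>i$, and $f_i(a,c,c)=a$ exactly when $\ell(a,c)\ge i$. So $f_{-R},\dots,f_R$ satisfy the identities of Definition~\ref{def-HM}.

Suppose $f_i$ is not a polymorphism. After exchanging two triples if necessary, there are steps $aa',bb',cc'$ in one direction such that $f_i(a,b,c)=a$, $f_i(a',b',c')=c'$, and $ac'$ is not a step in that direction. Then $(a,c)\to(a',c')$ is an arc of $H^+$, and
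\[
i\le\ell(a,c)\le\ell(a',c')\le i .
\]
Hence the arc is double and $(a',b',c')$ is linked. Prefixing the three steps shows that $(a,b,c)$ is linked. So $f_i(a,b,c)=c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Take $h=\max\{2,\lceil D^{1/j}\rceil\}$ and $T=h^{j-1}$. Let $r(t)$ be one more than the exponent of the largest power of $h$ dividing $t$. We can take $R=j-1$.

The elements of rank $\rho$ in $\Sigma_t$ are multiples of $h^{\rho-1}$ lying strictly between two consecutive multiples of $h^\rho$. Hence $|\Sigma_t|\le(j-1)(h-1)$. So there are at most $TS^{jh}$ gadgets, each with $O(4^h)$ vertices. Vertices of $G$ and $H$ have names of length $O(h\log S)$, and arcs and lists can be computed within that space. Lemmas~\ref{sim} and \ref{chain} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $j=\lceil k/2\rceil$, so that $2j-1\le k$.

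(1) Theorem~\ref{main} gives $c_k\le j$. For $j=1$ the lower bound is trivial. Let $j\ge2$, and suppose that $\LHOM_k$ can be solved in space $O(\log^cN)$ with $c\ge1$. A circuit with given input values can be made monotone by De Morgan's laws, at the cost of doubling its size. By Theorem~\ref{reduction} it can then be evaluated in space $O(D^{c/j}\log^cS)$. Hence $\theta j\le c_k$.

Conversely, suppose that circuits can be evaluated in space $O(D^t\log^aS)$. Applying this to the circuits of Theorem~\ref{main} gives $c_k\le\max\{1,\,t(j+1)+a\}$. So $\limsup_k c_k/j\le t$ for every $t>\theta$.

(2) We use the following result of Chan and Potechin \cite{cp} on the generation problem, with pyramids of height $\log^{i-1}n$. For each fixed $i\ge2$ there are monotone functions $\Phi_n$ that have monotone circuits of size $n^{O(1)}$ and depth $O(\log^in)$, and whose monotone switching networks have size $2^{\Omega(\log^in)}$.

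Apply Theorem~\ref{reduction} to the dual of such a circuit, and let $L$ contain all possible entries. Given an input $z$ of $\Phi_n$, delete the entries that belong to the bits of $z$ equal to $1$. The resulting instance evaluates the dual circuit at the complement of $z$. So it has no list homomorphism exactly when $\Phi_n(z)=1$. A network as in the statement therefore yields a network for $\Phi_n$ that is no larger. Since $\log N=O(\log^{1+i/j}n)$, the logarithm of its size is $\Omega\bigl((\log N)^{ij/(i+j)}\bigr)$. Choose $i$ with $ij/(i+j)>j-\varepsilon$.

(3) Use the construction with $h=1$, $T=S$ and $r(t)=t$. Then $|\Sigma_t|\le1$, and the construction is a logspace reduction from the monotone circuit value problem, which is P-complete \cite{gol}. The target has an HM-chain by Lemma~\ref{chain}, so it has no circular $N$ by \cite{ehlr}.
\end{proof}

\section{Additional Remarks}\label{s-add}

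The analysis of the algorithm used only tameness. So the bounds of Theorem~\ref{main} hold for all instances with binary constraints whose target admits an HM-chain of length $k$, even when the number of relations grows with the input.

We finish with the recognition of the targets. In \cite{ehlr}, an \emph{extended $N$} consists of congruent walks $X=x_0,\dots,x_n$ and $Y=y_0,\dots,y_n$, with $x_0\ne y_0$, and a congruent walk $Z$ from $y_0$ to $x_n$. It is required that $X$ avoid $Y$ and that, for some $s$, the walk $X$ avoid $Z$ up to position $s$ and $Z$ avoid $Y$ from position $s+1$ on. A \emph{circular $N$} is an extended $N$ with $X$ and $Y$ closed. We use two facts from that paper.
\begin{itemize}
\item An extended $N$ with $X,Y$ separated yields a circular $N$ \cite[Lemma 2.3]{ehlr}.
\item If $H$ has no circular $N$, then it admits an HM-chain whose length is the number of vertices on a longest directed path in the condensation of $H^+$ \cite[Lemma 5.6]{ehlr}.
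\end{itemize}

\begin{prp}\label{recog}
Given $H$ and $k$, one can decide in space $O(\log(k+1)\cdot\log|V(H)|)$ whether $H$ admits an HM-chain of length $k$.
\end{prp}

\begin{proof}
We claim that a chain exists if and only if (i) no directed walk in $H^+$ has $k$ single arcs, and (ii) $H$ has no extended $N$ with $X,Y$ separated. Condition (i) is necessary by the proof of Lemma~\ref{tame}, and (ii) is necessary by the first fact. Conversely, under (i) every closed walk in $H^+$ consists of double arcs, so (ii) excludes circular $N$s. Arcs between different strong components are single, so the second fact gives a chain of length at most $k$.

Connectivity by double arcs is a logspace relation. Thus (i) concerns a composition of $O(k)$ logspace relations, and Savitch's doubling \cite{sav} decides it in the stated space.

Assume (i). An extended $N$ as in (ii) is a walk on triples $(x,y,z)$, from a triple with $z=y$ to one with $z=x$, in which $(x,y)$ always follows double arcs. In its first part $(x,z)$ follows arcs of $H^+$. Then $z$ makes one unrestricted step, and in the last part $(z,y)$ follows arcs of $H^+$. Within either part, a step is reversible unless it uses a single arc, and by (i) fewer than $k$ steps do so. So (ii) also concerns a composition of $O(k)$ logspace relations.
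\end{proof}

\subsection{Open Problems}

Our algorithm is not monotone, since it deletes a block on learning that another block is solvable. Are there monotone switching networks of size $2^{O(\log^{\lceil k/2\rceil}N)}$ for the functions in Theorem~\ref{lower}(2)? This would make the exponent unconditionally tight in that model.

The laminar structure of Proposition~\ref{struct} uses both conservativity and binary constraints. Fix $k$, and consider explicitly listed targets of arbitrary arity that have bounded width and an HM-chain of length $k$. Can the uniform problem for these targets be solved in polylogarithmic space?

\end{document}
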